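\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathbb{R}^N_+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{Exact multiplicity for a supercritical scalar field equation\\ on the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{2020 AMS Subject Classification: 35J61, 35J25, 35B09, 35B32, 35B45}
\footnotetext{Keywords: scalar field equation, supercritical, exact multiplicity, singular solution, Joseph--Lundgren exponent}

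\begin{abstract}
We count the positive solutions of $-\Delta u+u=u^p$ in the half space with Dirichlet data $\kappa\mu$, for $p$ between the Sobolev and Joseph--Lundgren exponents. Solutions are known to exist precisely up to a threshold $\kappa^*$, and at least two are known to exist just below it. We show that the true number depends on the decay of $\mu$, and that the critical rate is $|x'|^{-1/2}$ in every dimension $N\ge3$. For smooth data with faster decay, all solutions obey one energy bound, and there are exactly two of them just below $\kappa^*$. Moreover, the branch of solutions contains infinitely many degenerate points and approaches an unbounded weak solution at an intermediate value of $\kappa$. For each slower rate we construct smooth data for which there are infinitely many solutions for every $\kappa\in(0,\kappa^*)$.
\end{abstract}

\section{Introduction}
We study the number of solutions to the problem
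\begin{equation}\tag{$\mathrm{P}_\kappa$}\label{P}
\left\{\begin{aligned}
-\Delta u+u&=u^p,\quad u>0&&\text{in }\HS,\\
u(x)&\to0&&\text{as }|x|\to\infty,\\
u(x',0)&=\kappa\mu(x')&&\text{for }x'\in\R^{N-1},
\end{aligned}\right.
\end{equation}
where $\HS=\{x=(x',x_N):x_N>0\}$, $N\ge3$, $p>1$, and $\kappa>0$. Our main interest is the range $p_S<p<p_{JL}$, where
\[
p_S:=\frac{N+2}{N-2},\qquad
p_{JL}:=\begin{cases}\infty&\text{if }N\le10,\\[2pt] \dfrac{N^2-8N+4+8\sqrt{N-1}}{(N-2)(N-10)}&\text{if }N\ge11.\end{cases}
\]
Ai and Zhu \cite{AZ} treated $p<p_S$ by variational methods. Katayama \cite{K} reached supercritical exponents. For a large class of data $\mu$, he found $\kappa^*\in(0,\infty)$ such that the following hold.
\begin{enumerate}[label={\rm(\Alph*)}]
\item For $0<\kappa<\kappa^*$ there is a minimal solution $u^\kappa$.
\item For $\kappa>\kappa^*$ there is no solution.
\item For $p<p_{JL}$ and $\kappa=\kappa^*$ there is exactly one solution $u^*=u^{\kappa^*}$.
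\item For $p<p_{JL}$ and $\kappa$ slightly below $\kappa^*$ there are at least two solutions.
\end{enumerate}
The two solutions in (D) come from the local bifurcation theory of Crandall and Rabinowitz \cite{CR}, which gives no information on solutions far from $u^*$. To count solutions one has to control all of them. This is difficult for two reasons: when $p>p_S$ solutions may blow up, and in the half space they may also escape to infinity.

The purpose of this paper is to obtain such control and to find how much decay of $\mu$ it requires. It turns out that (D) can mean exactly two solutions or infinitely many, and that the dividing rate of decay is $|x'|^{-1/2}$.

We recall related work. In a ball, the full bifurcation diagram of $-\Delta u=\lambda(1+u)^p$ is due to Joseph and Lundgren \cite{JL}. In bounded star-shaped domains, the Pohozaev identity gives uniqueness for small $\lambda$ (Schaaf \cite{S}, Dolbeault and Sta\'nczy \cite{DS}). Dancer \cite{D1,D2} proved the existence of infinitely many bifurcation points for supercritical problems in bounded domains; see also Figalli and Zhang \cite{FZ}. For equations on $\R^N$ with a forcing term, Ishige, Okabe and Sato \cite{IOS} studied the threshold, and Katayama and Miyamoto \cite{KM} obtained infinite multiplicity in a radial setting by ODE methods. Constant data on the half space, for which solutions do not decay in $x'$, were studied by Fern\'andez and Weth \cite{FW} and by Le \cite{Le}. We know of no earlier upper bound on the number of solutions to \eqref{P} near $\kappa^*$ for $p>p_S$.

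We write $\langle z\rangle:=(1+|z|^2)^{1/2}$ and $B^+(y,r):=B(y,r)\cap\HS$. For $\delta>0$ we consider the condition
\begin{equation}\tag{$\mathrm{H}_\delta$}\label{H}
\mu\in C^3(\R^{N-1}),\quad \mu\ge0,\quad\mu\not\equiv0,\quad
\sup_{z}\ \langle z\rangle^{\delta}\sum_{|\alpha|\le3}|\partial^\alpha\mu(z)|<\infty .
\end{equation}
Let $C_0$ be the space of continuous functions on $\overline{\HS}$ vanishing at infinity, with the supremum norm.

\begin{Definition}
\begin{enumerate}[label={\rm(\roman*)}]
\item A solution to problem~\eqref{P} is a function $u\in C^2(\overline{\HS})\cap C_0$ that satisfies \eqref{P} pointwise.
\item The Morse index of $u$ is the number of negative eigenvalues of $-\Delta+1-pu^{p-1}$ with the Dirichlet condition. We call $u$ degenerate if $0$ is an eigenvalue.
\end{enumerate}
\end{Definition}
Under \eqref{H}, these are exactly the solutions of \cite{K} for a suitable choice of the function space there (see Appendix~\ref{AppA}). Hence (A)--(D) hold.

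Our first theorem gives the exact count for rapidly decaying data.

\begin{Theorem}\label{T1}
Let $p_S<p<p_{JL}$ and assume \eqref{H} with $\delta>1/2$. Then there are $C>0$ and $0<\kappa_0<\kappa_1<\kappa^*$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $\kappa\in(0,\kappa^*]$, every solution $u$ to problem~\eqref{P} satisfies
\[
\|u-u^\kappa\|_{H^1(\HS)}^2+\|u-u^\kappa\|_{L^{p+1}(\HS)}^{p+1}\le C\kappa^2 .
\]
\item If $\kappa_1<\kappa<\kappa^*$, then problem~\eqref{P} has exactly two solutions. The nonminimal one is nondegenerate and has Morse index one. Both converge uniformly to $u^*$ as $\kappa\to\kappa^*$.
\item If $0<\kappa\le\kappa_0$, then $u^\kappa$ is the only solution.
\end{enumerate}
\end{Theorem}

The second theorem describes what happens between $\kappa_0$ and $\kappa_1$. It recovers, with no symmetry assumption, several features of the Joseph--Lundgren diagram.

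\begin{Theorem}\label{T2}
Under the assumptions of Theorem~{\rm\ref{T1}}, let $\mathcal C$ be the connected component of $\{(\kappa,u):u\text{ solves \eqref{P}}\}\subset(0,\infty)\times C_0$ that contains $(\kappa_0,u^{\kappa_0})$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathcal C$ is unbounded and contains infinitely many degenerate solutions.
\item Let $u_k$ solve problem~\eqref{P} with $\kappa=\kappa_k$, and let $\|u_k\|_\infty\to\infty$. Then the Morse index of $u_k$ tends to infinity. Along a subsequence, $\kappa_k\to\kappa_\infty\in[\kappa_0,\kappa_1]$, and $u_k$ converges weakly in $H^1\cap L^{p+1}$ on bounded sets to a weak solution to problem~\eqref{P} with $\kappa=\kappa_\infty$. This weak solution is unbounded, and it is classical outside a ball.
\end{enumerate}
\end{Theorem}

The third theorem shows that the exponent $1/2$ cannot be lowered.

\begin{Theorem}\label{T3}
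Let $0<\delta<1/2$. Then there is $\mu\in C^\infty(\R^{N-1})$ satisfying \eqref{H} such that, for every $p>1$ and every $\kappa\in(0,\kappa^*)$, problem~\eqref{P} has infinitely many solutions.
\end{Theorem}

\begin{Remark}
\begin{enumerate}[label={\rm(\roman*)}]
\item For the data of Theorem~\ref{T3} and $p<p_{JL}$, the number of solutions is infinite for $\kappa<\kappa^*$, one for $\kappa=\kappa^*$, and zero for $\kappa>\kappa^*$. The solutions we construct satisfy $\|u-u^\kappa\|_{H^1}\to\infty$. Thus all three assertions of Theorem~\ref{T1} fail for these data.
\item We do not treat the borderline case $\delta=1/2$, nor the singular measures admitted in \cite{K}. We also do not determine the number of solutions for $\kappa\in(\kappa_0,\kappa_1]$ in Theorem~\ref{T1}.
\end{enumerate}
\end{Remark}

Here is a heuristic reason for the exponent $1/2$. Place the planar ground state along a sphere $|x'|=R$ at height $h$. Per unit area, the boundary repels it with energy about $e^{-2h}$, and the data attract it with energy about $-\kappa\mu e^{-h}$. Optimizing in $h$ leaves about $-\kappa^2\mu^2$. This attraction can hold the sphere against its own tension, which is of order $1/R$, only if $\mu^2\gtrsim1/R$.

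The proof of Theorem~\ref{T1} rests on Proposition~\ref{key}, which bounds the whole energy of $u-u^\kappa$ by a lower order integral over a fixed ball. The usual Pohozaev identity is not sufficient, because its error term carries the growing weight $\langle x'\rangle^{1-\delta}$. We tilt the dilation field so that a weighted boundary term appears, and we bound that term from below, cube by cube, by means of the Poisson kernel. This is combined with an $\varepsilon$-regularity estimate based on Pacard's monotonicity formula \cite{P}. The proof of Theorem~\ref{T2} follows Dancer's use of the Morse index and relies on Farina's Liouville theorem \cite{F}. Theorem~\ref{T3} is proved by a quantitative form of the penalization method of del Pino and Felmer \cite{dPF}. Solutions concentrating on spheres, in problems with a potential, were constructed by Ambrosetti, Malchiodi and Ni \cite{AMN}.

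Section~\ref{S2} collects decay estimates, identities and the $\varepsilon$-regularity estimate. Section~\ref{S3} contains the uniform estimates. Sections~\ref{S4}, \ref{S5} and \ref{S6} prove Theorems~\ref{T1}, \ref{T2} and \ref{T3}, respectively. Two auxiliary proofs are given in the appendices.

\section{Properties of solutions}\label{S2}
Throughout, \eqref{H} is assumed, and $c,C$ denote positive constants that may change from line to line. Integrals with no domain indicated are taken over $\HS$.

\subsection{Minimal solutions and decay}
Let $E$ be the fundamental solution of $-\Delta+1$ on $\R^N$. Let $G$ and $P$ be the Green and Poisson kernels of this operator on $\HS$, and let $G[\cdot]$ and $P[\cdot]$ be the corresponding integral operators. We have $P(y,z)=2y_N|E'(\rho)|/\rho$ with $\rho=|(y'-z,y_N)|$. Also $|E'(\rho)|\asymp\rho^{1-N}$ near $0$, and $|E'(\rho)|\asymp\rho^{(1-N)/2}e^{-\rho}$ near $\infty$. Hence, for every $\eta>0$,
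\begin{align}
\int_{|z-y'|<1}P(y,z)\,dz&\ge c\,e^{-(1+\eta)y_N}&&\text{for }y\in\HS,\label{P1}\\
P(y,z)&\ge c\,e^{-(1+\eta)y_N}&&\text{for }y_N\ge1,\ |z-y'|\le3.\label{P2}
\end{align}
Besides (A)--(D), we use the following facts from \cite[Lemma 3.1, Section 5, Lemma 7.1]{K}.
\begin{enumerate}[label={\rm(K\arabic*)}]
\item The minimal solution lies below every supersolution. In particular, $u^\kappa\le(\kappa/\kappa^*)u^*$ if $p<p_{JL}$.
\item For $\kappa<\kappa^*$ there is $\nu>0$ such that $\int(|\nabla\phi|^2+\phi^2-p(u^\kappa)^{p-1}\phi^2)\ge\nu\|\phi\|_{H^1}^2$ for all $\phi\in H^1_0(\HS)$.
\item If $p<p_{JL}$, there is a positive $\psi\in H^1_0(\HS)$ with $-\Delta\psi+\psi=p(u^*)^{p-1}\psi$.
\end{enumerate}
For $s\in\R$ and $\eta\in(0,1/4)$ set
\[
\omega_s(x):=(L^2+|x'|^2)^{s/2}e^{-(1-\eta)x_N}.
\]
Since $1-(1-\eta)^2>\eta$, we can fix $L=L(s,\eta)$ so large that
\begin{equation}\label{om}
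-\Delta\omega_s+\omega_s\ge\eta\,\omega_s .
\end{equation}

\begin{Lemma}\label{decay}
Let $\eta\in(0,1/4)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every solution satisfies $u+|\nabla u|\le C\langle x'\rangle^{-\delta}e^{-(1-\eta)x_N}$.
\item If $p<p_{JL}$, then $u^\kappa+|\nabla u^\kappa|\le C\kappa\langle x'\rangle^{-\delta}e^{-(1-\eta)x_N}$, with $C$ independent of $\kappa\in(0,\kappa^*]$.
\item The difference of two solutions with the same $\kappa$, and the function $\psi$, are $O(e^{-|x|/2})$ together with their gradients.
\end{enumerate}
\end{Lemma}
\begin{proof}
Outside a large ball we have $u^{p-1}\le\eta/2$. There the maximum principle and \eqref{om} give $u\le C\omega_{-\delta}$. Local estimates up to the boundary and \eqref{H} then bound $\nabla u$. This proves (i), and (ii) follows in the same way from (i) for $u^*$ and (K1).

The functions in (iii) vanish on the boundary and at infinity. They solve $-\Delta z+z=a(x)z$ with $a(x)\to0$ at infinity. Comparison with $Ce^{-|x|/2}$ outside a large ball gives the claim.
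\end{proof}

\subsection{The equation for the difference}
Let $u_0:=u^\kappa$. For $s\ge0$ put
\[
g(x,s):=(u_0+s)^p-u_0^p,\quad f(x,s):=g(x,s)-pu_0^{p-1}s,\quad \cG(x,s):=\int_0^sg(x,\tau)\,d\tau .
\]
Direct computation gives
\begin{equation}\label{alg}
0\le f\le g,\quad s^p\le g\le C(s+s^p),\quad (p+1)\cG=sg+u_0f,\quad\nabla_x\cG=f\,\nabla u_0 .
\end{equation}
If $u$ is a solution, then $w:=u-u_0\ge0$ satisfies
\begin{equation}\label{W}
-\Delta w+w=g(x,w)\quad\text{in }\HS,\qquad w=0\quad\text{on }\partial\HS .
\end{equation}
Below, $g$, $f$ and $\cG$ are evaluated at $(x,w(x))$ unless stated otherwise, and $w$ is extended by zero to $\R^N$. We set
\[
e(w):=|\nabla w|^2+w^2+w^{p+1},\qquad\cE(w):=\int e(w).
\]
Let $y\in\overline{\HS}$ and $B=B(y,r)$, and let $w_r$ be the radial derivative with respect to $y$. Multiplying \eqref{W} by $w$ and by $(x-y)\cdot\nabla w$, we obtain
\begin{equation}\label{N}
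\int_B(|\nabla w|^2+w^2)=\int_Bwg+\int_{\partial B}ww_r
\end{equation}
and
\begin{equation}\label{Po}
\begin{aligned}
\int_B\Big(\frac{N-2}{2}|\nabla w|^2&+\frac N2w^2-N\cG-f\,(x-y)\cdot\nabla u_0\Big)\\
&\le r\int_{\partial B}\Big(\frac12|\nabla w|^2+\frac12w^2-\cG-w_r^2\Big).
\end{aligned}
\end{equation}
In \eqref{Po} we have dropped the nonnegative term $\frac12y_N\int_{B\cap\partial\HS}(\partial_Nw)^2$ from the left-hand side.

\subsection{A local estimate}
Set $\beta:=2/(p-1)$ and $\sigma:=2\beta+2-N$. Note that $\sigma<0$ for $p>p_S$. The next proposition is proved in Appendix~\ref{AppB}.

\begin{Proposition}\label{eps}
Let $p>p_S$ and $\|u_0\|_{W^{1,\infty}}\le K$. There are $\varepsilon_0,r_0\in(0,1)$, depending only on $N$, $p$ and $K$, such that the following hold for every nonnegative solution $w\in C^2(\overline{\HS})$ to \eqref{W} and every $x_0\in\overline{\HS}$.
\begin{enumerate}[label={\rm(\roman*)}]
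\item If $r\le r_0$ and
\[
\Theta:=r^\sigma\int_{B^+(x_0,r)}(|\nabla w|^2+r^{-2}w^2+w^{p+1})\le\varepsilon_0,
\]
then $w\le(16/r)^\beta$ in $B^+(x_0,r/8)$.
\item For each $a>0$ there is $\varepsilon(a)>0$, depending only on $a$, $N$, $p$ and $K$, such that $\int_{B^+(x_0,1)}e(w)\le\varepsilon(a)$ implies $w(x_0)\le a$.
\end{enumerate}
\end{Proposition}

\section{Uniform estimates of $w$}\label{S3}
In Sections~\ref{S3}--\ref{S5} we work under the assumptions of Theorem~\ref{T1}. Decreasing $\delta$ if necessary, we assume $1/2<\delta<1$. In this section all constants are independent of $\kappa\in(0,\kappa^*]$ and of the solution $u$. By Lemma~\ref{decay}~(ii), Proposition~\ref{eps} applies with a fixed $K$.

\begin{Proposition}\label{key}
There are $R,C>0$ such that, for every solution $u$, the function $w=u-u^\kappa$ satisfies
\begin{equation}\label{keyeq}
\cE(w)\le C\kappa\int_{B^+(0,R)}g(x,w)\,dx .
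\end{equation}
Consequently $\cE(w)\le C\kappa^2$.
\end{Proposition}

Fix $\eta>0$ with $4\eta<2\delta-1$, and put
\[
\omega:=\omega_{1-\delta},\qquad b(z):=\partial_Nw(z,0)\ge0,\qquad\mathcal B:=\int_{\R^{N-1}}\langle z\rangle\,b(z)^2\,dz .
\]
By Lemma~\ref{decay}~(iii), all integrals below converge and the integrations by parts are justified.

\begin{Lemma}\label{L1}
We have $\cE(w)+\mathcal B\le C\kappa\int\omega g$.
\end{Lemma}
\begin{proof}
Let $\varepsilon\ge0$ and $X(x):=x-\varepsilon\langle x'\rangle e_N$. Then $\operatorname{div}X=N$ and $\xi\cdot DX\xi\le(1+\varepsilon)|\xi|^2$. On $\partial\HS$, the outer normal component of $X$ equals $\varepsilon\langle x'\rangle$. Multiplying \eqref{W} by $X\cdot\nabla w$ and using \eqref{alg}, we get
\begin{equation}\label{GP}
\begin{aligned}
\int\Big(\frac N2|\nabla w|^2&-\nabla w\cdot DX\,\nabla w+\frac N2w^2-\frac{N}{p+1}wg\Big)+\frac\varepsilon2\mathcal B\\
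&=\int f\Big(\frac{N}{p+1}u_0+X\cdot\nabla u_0\Big).
\end{aligned}
\end{equation}
Since $p>p_S$, we can fix $\varepsilon>0$ with $N/2-1-\varepsilon>N/(p+1)$. Also $\|w\|_{H^1}^2=\int wg\ge\int w^{p+1}$. Hence the left-hand side of \eqref{GP} is at least $c(\cE(w)+\mathcal B)$.

We have $|X|\le C\langle x'\rangle(1+x_N)$. So Lemma~\ref{decay}~(ii), with $\eta/2$ in place of $\eta$, gives $u_0+|X||\nabla u_0|\le C\kappa\omega$. Since $0\le f\le g$, the lemma follows.
\end{proof}

Divide $\HS$ into unit lattice cubes $Q$. Let $(z_Q,t_Q)$ be the center of $Q$, and set
\[
\rho_Q:=\langle z_Q\rangle,\qquad g_Q:=\int_Qg,\qquad\omega_Q:=\sup_Q\omega\le C\rho_Q^{1-\delta}e^{-(1-\eta)t_Q}.
\]

\begin{Lemma}\label{L2}
We have $\sum_Q\rho_Q\,e^{-2(1+\eta)t_Q}g_Q^2\le C\mathcal B$.
\end{Lemma}
\begin{proof}
Since $w=G[g]$, we have $b=\sum_Qb_Q$, where $b_Q(z):=\int_QP(y,z)g\,dy\ge0$. Hence $b^2\ge\sum_Qb_Q^2$. Let $Q'$ be the $1$-neighborhood of the projection of $Q$ onto $\R^{N-1}$. By \eqref{P1},
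\[
\int_{Q'}b_Q\,dz\ge c\,e^{-(1+\eta)t_Q}g_Q .
\]
Since $\langle z\rangle\ge c\rho_Q$ on $Q'$, the Cauchy--Schwarz inequality gives
\[
\int\langle z\rangle b_Q^2\,dz\ge c\rho_Qe^{-2(1+\eta)t_Q}g_Q^2 .
\]
Summing over $Q$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{key}}]
Choose $a>0$ with $p(2a)^{p-1}\le\eta/2$. Call a cube $Q$ \emph{active} if $\sup_Qw>a$, and let $\mathcal A$ be the set of active cubes. By Proposition~\ref{eps}~(ii), each active cube contains the center of a unit ball on which the energy exceeds $\varepsilon(a)$. These balls have bounded overlap. Since also $g\le C(1+w^{p+1})$, we obtain
\begin{equation}\label{count}
\#\mathcal A+\sum_{Q\in\mathcal A}g_Q\le C\cE(w).
\end{equation}
Let $R$ be so large that $u^*\le a$ outside $B(0,R)$, and let $\mathcal A_R$ be the set of active cubes not contained in $B(0,R)$. At points outside $B(0,R)$ that lie in no active cube, we have $g\le\eta w/2$. On the other hand, Green's formula and \eqref{om} give
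\[
\int\omega g=\int w(-\Delta\omega+\omega)+\int_{\R^{N-1}}\omega(z,0)b(z)\,dz\ge\eta\int\omega w .
\]
So the points just mentioned contribute at most half of $\int\omega g$. Thus
\begin{equation}\label{split}
\int\omega g\le2\int_{B^+(0,R)}\omega g+2\sum_{Q\in\mathcal A_R}\omega_Qg_Q .
\end{equation}

We estimate the last sum. Below, $o_R(1)$ denotes a quantity that tends to zero as $R\to\infty$, uniformly in $Q\in\mathcal A_R$, $\kappa$ and $u$. If $t_Q\ge\log\rho_Q$, then
\[
\omega_Q\le Ce^{-(\delta-\eta)t_Q}=o_R(1).
\]
If $t_Q<\log\rho_Q$, then for every $\theta>0$ Young's inequality gives
\[
\omega_Qg_Q\le\theta\rho_Qe^{-2(1+\eta)t_Q}g_Q^2+\frac C\theta\rho_Q^{1-2\delta}e^{4\eta t_Q}.
\]
Here $\rho_Q^{1-2\delta}e^{4\eta t_Q}\le\rho_Q^{1-2\delta+4\eta}=o_R(1)$. This is the only place where $\delta>1/2$ is used. By Lemma~\ref{L2} and \eqref{count},
\[
\sum_{Q\in\mathcal A_R}\omega_Qg_Q\le C\theta\mathcal B+(1+\theta^{-1})\,o_R(1)\,\cE(w).
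\]
Insert this and \eqref{split} into Lemma~\ref{L1}. Since $\kappa\le\kappa^*$, we can choose first $\theta$ small and then $R$ large so that both terms are absorbed into the left-hand side. This proves \eqref{keyeq}.

Finally, \eqref{alg}, \eqref{keyeq} and H\"older's inequality give
\[
\cE(w)\le C\kappa\big(\cE(w)^{1/2}+\cE(w)^{p/(p+1)}\big).
\]
Hence $\cE(w)\le C(\kappa^2+\kappa^{p+1})\le C\kappa^2$.
\end{proof}

We next show that no part of a solution can escape to infinity.

\begin{Proposition}\label{tight}
There are $R,C>0$ such that $w\le Ce^{-|x|/2}$ outside $B(0,R)$ for every solution $u$.
\end{Proposition}
\begin{proof}
Let $a$ be as in the previous proof, and let $y\in\overline{\HS}$ and $r\ge1$. From \eqref{alg}, \eqref{N}, \eqref{Po} and $(N-2)/2>N/(p+1)$, we get
\[
\int_{B(y,r)}e(w)\le Cr\int_{\partial B(y,r)}e(w)+C\int_{B^+(y,r)}(u_0+r|\nabla u_0|)\,g .
\]
Let $T>1$. Since $\cE(w)\le C$, there is $r\in[1,T]$ with $r\int_{\partial B(y,r)}e(w)\le C/\log T$. Therefore
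\[
\int_{B(y,1)}e(w)\le\frac{C}{\log T}+C_T\sup_{B^+(y,T)}(u_0+|\nabla u_0|).
\]
Choose $T$ large, and then $R$ large. By Lemma~\ref{decay}~(ii), the right-hand side is at most $\varepsilon(a)$ for $|y|\ge R$. So $w\le a$ outside $B(0,R)$. Increasing $R$, we also have $u_0\le a$ there, and hence $g\le w/2$. Comparison with $Ce^{-|x|/2}$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}
We first prove that, near the threshold, every solution is close to $u^*$.

\begin{Lemma}\label{conv}
Let $\kappa_k\to\kappa^*$, and let $u_k$ solve problem~\eqref{P} with $\kappa=\kappa_k$. Then $u_k\to u^*$ uniformly.
\end{Lemma}
\begin{proof}
It is enough to argue along a subsequence. Apply Green's formula to $u_k-u^*$ and the function $\psi$ of (K3). This gives
\[
\int\psi\,\big(u_k^p-(u^*)^p-p(u^*)^{p-1}(u_k-u^*)\big)=(\kappa^*-\kappa_k)\int_{\R^{N-1}}\mu\,\partial_N\psi\,dz\to0 .
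\]
Since $\psi>0$ and $s\mapsto s^p$ is strictly convex, $u_k\to u^*$ almost everywhere along a subsequence.

The same argument applies to $u^{\kappa_k}$, and for these functions the convergence is uniform by Lemma~\ref{decay}~(ii). Thus $w_k:=u_k-u^{\kappa_k}\to0$ almost everywhere. Since $\{w_k\}$ is bounded in $L^{p+1}$, Vitali's theorem shows that the right-hand side of \eqref{keyeq} tends to zero. Hence $\cE(w_k)\to0$, and Proposition~\ref{eps}~(ii) gives $\|w_k\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
Assertion (i) is contained in Proposition~\ref{key}. Together with Proposition~\ref{eps}~(ii) and (K1), it shows that $\|u\|_\infty\to0$ as $\kappa\to0$, uniformly over all solutions. So for small $\kappa$ we have $g\le w/2$, and testing \eqref{W} with $w$ gives $w=0$. This proves (iii).

We prove (ii). For $V\in C_0$, let $\lambda_1(V)\le\lambda_2(V)$ be the first two min-max values of $-\Delta+1-V$ on $H^1_0(\HS)$. They are $1$-Lipschitz functions of $V\in C_0$. The essential spectrum of this operator is $[1,\infty)$. For $V^*:=p(u^*)^{p-1}$, (K3) shows that $0$ is the lowest eigenvalue, and so it is simple. Hence $\lambda_2(V^*)>0$.

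By Lemma~\ref{conv}, there is $\kappa_1\in(\kappa_0,\kappa^*)$ such that all solutions $u,\tilde u$ with $\kappa\in(\kappa_1,\kappa^*)$ satisfy $\|u-u^*\|_\infty\le1$ and
\begin{equation}\label{l2}
\lambda_2(V_{u,\tilde u})>0,\qquad\text{where}\quad V_{u,\tilde u}:=p\int_0^1(\tau u+(1-\tau)\tilde u)^{p-1}d\tau .
\end{equation}
By (D), we may also assume that a nonminimal solution exists for these $\kappa$.

Suppose that $u$ and $\tilde u$ are two distinct nonminimal solutions. Then $z:=\tilde u-u\in H^1_0(\HS)$ solves $-\Delta z+z=V_{u,\tilde u}z$. If $z$ changed sign, the quadratic form of this equation would vanish on the two-dimensional span of $z_+$ and $z_-$, contrary to \eqref{l2}. So we may assume $z\ge0$.

The functions $w:=u-u^\kappa$ and $\tilde w:=\tilde u-u^\kappa$ are positive by the strong maximum principle, and \eqref{W} gives
\[
\int w\tilde w\Big(\frac{g(x,\tilde w)}{\tilde w}-\frac{g(x,w)}{w}\Big)=0 .
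\]
This is impossible, because $g(x,s)/s$ is strictly increasing in $s$. Hence there are exactly two solutions.

For the nonminimal one, $g<pu^{p-1}w$. Testing with $w$ shows that $\lambda_1(pu^{p-1})<0$, while $\lambda_2(pu^{p-1})>0$ by \eqref{l2}. So it is nondegenerate with Morse index one. The convergence statement is Lemma~\ref{conv}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S5}
\begin{proof}[Proof of assertion {\rm(ii)}]
By the proof of Theorem~\ref{T1}, the solutions with $\kappa\le\kappa_0$ or $\kappa>\kappa_1$ are uniformly bounded. So $\kappa_k\to\kappa_\infty\in[\kappa_0,\kappa_1]$ along a subsequence.

By Lemma~\ref{decay}~(ii) and the Schauder estimates, we may assume that $u^{\kappa_k}$ converges, uniformly and in $C^2_{\rm loc}(\overline{\HS})$, to a solution $u_0$ with $\kappa=\kappa_\infty$. Define $g$ and $f$ by means of this $u_0$, and $g_k$ and $f_k$ by means of $u^{\kappa_k}$.

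By Proposition~\ref{key}, we may also assume that $w_k:=u_k-u^{\kappa_k}$ converges to some $w$, weakly in $H^1_0\cap L^{p+1}$ and almost everywhere. By Proposition~\ref{tight}, $w_k\to w$ in $L^2$, and
\begin{equation}\label{wconv}
\langle x\rangle\big(g_k(x,w_k)-g(x,w)\big)\to0,\qquad \langle x\rangle\big(f_k(x,w_k)-f(x,w)\big)\to0\qquad\text{in }L^1 .
\end{equation}
Thus $w$ is a weak solution to \eqref{W}. It is bounded outside a ball, and hence classical there.

Suppose that $w$ is bounded. Then it is a classical solution that decays exponentially. So identity \eqref{GP} with $\varepsilon=0$ holds for $w$:
\[
\Big(\frac{N-2}{2}-\frac N{p+1}\Big)\int wg+\int w^2=\int f\Big(\frac N{p+1}u_0+x\cdot\nabla u_0\Big).
\]
The same identity holds for each $w_k$. By \eqref{wconv}, it follows that $\int w_kg_k\to\int wg$, that is, $\|w_k\|_{H^1}\to\|w\|_{H^1}$. Hence $w_k\to w$ strongly in $H^1$. By Scheff\'e's lemma, $w_kg_k\to wg$ in $L^1$. Since $w_k^{p+1}\le w_kg_k$, we also have $w_k\to w$ in $L^{p+1}$.

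As $w$ is bounded and Lipschitz, its quantity $\Theta$ in Proposition~\ref{eps} is at most $Cr^{2\beta}$, uniformly in $x_0$. Fix $r\le r_0$ so that this is less than $\varepsilon_0/2$. Then Proposition~\ref{eps}~(i) gives $\|w_k\|_\infty\le(16/r)^\beta$ for large $k$, which is a contradiction. So the weak solution $u_0+w$ is unbounded.

It remains to consider the Morse indices. Suppose that they are bounded along a subsequence. Let $M_k:=u_k(x_k)=\max u_k$ and
\[
U_k(\xi):=M_k^{-1}u_k\big(x_k+M_k^{-1/\beta}\xi\big).
\]
A subsequence converges locally in $C^2$ to a positive solution $U\le U(0)=1$ of $-\Delta U=U^p$. It is defined either in $\R^N$, or in a half space with zero boundary values. The second case is impossible, since this Dirichlet problem has no bounded positive solution for any $p>1$ \cite{CLZ}. In the first case $U$ has finite Morse index, and is therefore stable outside a compact set. For $p_S<p<p_{JL}$, every such entire solution vanishes identically \cite[Theorem 2]{F}. This is again a contradiction.
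\end{proof}

\begin{proof}[Proof of assertion {\rm(i)}]
For $\kappa>0$, the solutions to \eqref{P} are the fixed points in $C_0$ of
\[
T_\kappa(u):=\kappa P[\mu]+G[u_+^p].
\]
Fix $a>0$ with $pa^{p-1}<1$. By Lemma~\ref{decay}~(ii) and Proposition~\ref{tight}, there is $R$ such that every solution satisfies $u\le a/2$ outside $B(0,R)$. For $M>a$ let
\[
\mathcal O:=\Big\{u\in C_0:\|u\|_\infty<M,\ \sup_{|x|\ge R}|u|<a\Big\}.
\]
Let $\chi\in C_c(\R^N)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,R)$. On $\overline{\mathcal O}$, the map $(\kappa,u)\mapsto\kappa P[\mu]+G[\chi u_+^p]$ is compact for bounded $\kappa$. The map $u\mapsto G[(1-\chi)u_+^p]$ is a strict contraction there, because $G[1]\le1$. So the degree theory for strict set contractions applies to $I-T_\kappa$ (see \cite[Section 9]{De}).

Take $\kappa'\in(0,\kappa_0]$ so small that $T_{\kappa'}$ maps the closed ball of radius $a$ into its interior. Since $u^{\kappa'}$ is the only fixed point, $\deg(I-T_{\kappa'},\mathcal O,0)=1$. There are no fixed points for $\kappa>\kappa^*$. By the Leray--Schauder continuation principle, a connected set of solutions joins $(\kappa',u^{\kappa'})$ to $(0,\infty)\times\partial\mathcal O$. By the choice of $R$, this set contains a solution with $\|u\|_\infty=M$.

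The curve $\kappa\mapsto u^\kappa$ is continuous on $(0,\kappa_0]$, by uniqueness and Lemma~\ref{decay}~(ii). So the connected set just found lies in $\mathcal C$. Since $M$ is arbitrary, $\mathcal C$ is unbounded.

Let $i(u)$ be the Morse index, and let $\bar i(u)$ be the finite number of nonpositive eigenvalues. On $\mathcal C$, the function $i$ is lower semicontinuous and $\bar i$ is upper semicontinuous. Suppose that $\mathcal C$ contains only finitely many degenerate solutions, and choose $n\ge0$ such that $\bar i\le n$ at all of them. Then $\{i>n\}=\{\bar i>n\}$ is open and closed in $\mathcal C$. It is nonempty by assertion (ii), and it does not contain $(\kappa_0,u^{\kappa_0})$ by (K2). This contradicts the connectedness of $\mathcal C$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}
Let $0<\delta<1/2$, and let $\chi\in C_c^\infty((-1,1))$ be nonnegative and nontrivial. Set
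\[
\mu(z):=\sum_{j\ge1}R_j^{-\delta}\chi(|z|-R_j),\qquad R_j:=4^j .
\]
Then \eqref{H} holds. Fix $p>1$ and $\kappa\in(0,\kappa^*)$. By minimality, $u_0=u^\kappa$ depends only on $r:=|x'|$ and $t:=x_N$. For each large $R=R_j$ we construct a solution concentrating near $r=R$. All constants in this section are independent of $R$. Put
\[
\ell:=(\log R)^2,\qquad\varrho(x):=\max\{|r-R|,t\},\qquad\Lambda:=\{x\in\HS:\varrho(x)<\ell\}.
\]
We call a quantity \emph{negligible} if it is $O(R^{-n})$ for every $n$. An example is $e^{-c\ell}$.

In this section, integrals over $\HS$ and the $H^1$ norm $\|\cdot\|$ refer to the measure
\[
\frac{dx}{|S^{N-2}|R^{N-2}}=\Big(\frac rR\Big)^{N-2}dr\,dt .
\]
Its density with respect to $dr\,dt$ is $1+O(\ell/R)$ on $\{\varrho\le3\ell\}$.

We first note that
\begin{equation}\label{neg}
u_0\text{ is negligible on }\{\ell/10\le\varrho\le3\ell\}.
\end{equation}
Indeed, let $x$ be in this set. Then $u_0^{p-1}\le1/2$ in $B^+(x,\ell/20)$, and $\mu$ vanishes on the flat part of its boundary. Comparison with a positive radial solution of $\Delta\zeta=\zeta/2$ centered at $x$ gives $u_0(x)\le Ce^{-c\ell}$.

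\subsection{A penalized problem}
Let $\nu$ be as in (K2), and put $\gamma:=\nu/4$. Extend $f(x,s)$ by zero for $s<0$, and define
\[
\tilde f(x,s):=\begin{cases}f(x,s)&\text{if }x\in\Lambda,\\ \min\{f(x,s),\gamma s_+\}&\text{if }x\notin\Lambda,\end{cases}
\qquad\tilde F(x,s):=\int_0^s\tilde f(x,\tau)\,d\tau .
\]
On the space of functions in $H^1_0(\HS)$ that depend only on $(r,t)$, consider
\[
J(w):=\frac12\mathcal Q(w)-\int\tilde F(x,w),\qquad\mathcal Q(w):=\int\big(|\nabla w|^2+w^2-pu_0^{p-1}w^2\big)\ge\nu\|w\|^2 .
\]
For $s>0$ we have
\[
f(x,s)=p(p-1)s^2\int_0^1(1-\tau)(u_0+\tau s)^{p-2}d\tau .
\]
So $f/s^{\min\{p,2\}}$ is nondecreasing in $s$, and hence so is $\tilde f/s$. Moreover, there is $a>0$ such that $f(x,s)\le\gamma s$ for all $x$ and all $0\le s\le a$.

Let $I(W):=\int_{\R^2}\big(\frac12|\nabla W|^2+\frac12W^2-\frac1{p+1}|W|^{p+1}\big)$ and
\[
m:=\inf_{W\in H^1(\R^2)\setminus\{0\}}\ \max_{\tau>0}I(\tau W).
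\]
It is well known that, for every $p>1$, the level $m$ is attained by a positive radial solution $\Phi$ of $-\Delta\Phi+\Phi=\Phi^p$ in $\R^2$, with $I(\Phi)=m$ and $\Phi(\xi)\le Ce^{-|\xi|}$.

\begin{Lemma}\label{MP}
There is $\vartheta<1$ such that, for large $R$, the functional $J$ has a nontrivial critical point $w\ge0$ with
\[
J(w)\le m-cR^{-\vartheta},\qquad\|w\|\le C .
\]
\end{Lemma}
\begin{proof}
Let $\theta:=1+\min\{p,2\}>2$. Then $\theta\tilde F\le s\tilde f$ in $\Lambda$, and $2\tilde F\le s\tilde f\le\gamma s^2$ outside $\Lambda$. Hence
\begin{equation}\label{AR}
J(w)-\theta^{-1}J'(w)w\ge\Big(\frac12-\frac1\theta\Big)(\nu-\gamma)\|w\|^2 .
\end{equation}
So Palais--Smale sequences are bounded. Let $w_n\rightharpoonup w$ be such a sequence. The set $\Lambda$ is bounded and stays away from the axis, so the two-dimensional Rellich theorem gives $w_n\to w$ in $L^{p+1}(\Lambda)$. Therefore
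\[
\nu\|w_n-w\|^2\le\int\tilde f(x,w_n)(w_n-w)+o(1)\le\gamma\|w_n-w\|^2+o(1).
\]
Thus $J$ satisfies the Palais--Smale condition. The origin is a strict local minimum of $J$. By the mountain pass theorem and \eqref{AR}, it remains to find $W_0\ge0$, $W_0\not\equiv0$, supported in $\overline\Lambda$, with $\max_{\tau>0}J(\tau W_0)\le m-cR^{-\vartheta}$.

Choose $\delta_1\in(\delta,1/2)$, and then $\eta>0$ so small that
\[
\vartheta:=\delta+(1+\eta)\delta_1<2(1-\eta)\delta_1<1 .
\]
Let $h:=\delta_1\log R$ and
\[
\zeta:=\min\{t,1,(\ell-\varrho)_+\},\qquad W_0:=\zeta\,\Phi(r-R,t-h).
\]
In the $(r,t)$-plane, $\zeta=1$ on the disc of radius $h-1$ about $(R,h)$. Testing the equation for $\Phi$ with $\zeta^2\Phi$, and using the decay of $\Phi$, we get
\[
\|W_0\|^2\le\int_{\R^2}\Phi^{p+1}+C\epsilon_R,\qquad\int W_0^{p+1}\ge\int_{\R^2}\Phi^{p+1}-C\epsilon_R,
\]
where $\epsilon_R:=\ell/R+e^{-2(1-\eta)h}=o(R^{-\vartheta})$.

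We have $J(\tau W_0)=\frac{\tau^2}2\|W_0\|^2-\int\cG(x,\tau W_0)$. Moreover $g\ge s^p$ always, and $g\ge s^p+(p-1)u_0s^{p-1}$ for $s\ge u_0$. On the unit disc about $(R,h)$, $u_0$ is small, and \eqref{P2} gives
\[
u_0\ge\kappa P[\mu]\ge cR^{-\delta}e^{-(1+\eta)h}=cR^{-\vartheta}.
\]
Hence, for $\tau\ge1/2$,
\[
J(\tau W_0)\le\frac{\tau^2}{2}\|W_0\|^2-\frac{\tau^{p+1}}{p+1}\int W_0^{p+1}-cR^{-\vartheta}\le m+C\epsilon_R-cR^{-\vartheta}.
\]
For $\tau\le1/2$ we have $J(\tau W_0)\le m-c$. This proves the bound on the level.

The critical point is a weak solution in $\HS$ by the principle of symmetric criticality. Testing with its negative part shows that it is nonnegative.
\end{proof}

\subsection{Removal of the penalization}
Let $w$ be as in Lemma~\ref{MP}, and set
\[
Z:=\{x\in\HS:\tilde f(x,w)>\gamma w\}\subset\Lambda .
\]
This set is nonempty, since $\mathcal Q(w)=\int w\tilde f$ and $w\not\equiv0$. Also $w>a$ on $Z$.

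On $\{\varrho\le3\ell\}$, the function $w$ solves a two-dimensional equation with bounded coefficients and a right-hand side bounded by $C(w+w^p)$. Since $\|w\|\le C$, it follows that
\begin{equation}\label{Lip}
w+|\nabla w|\le C\quad\text{on }\{\varrho\le2\ell\}.
\end{equation}
So each point of $Z$ carries a fixed amount of $L^2$ mass in the $(r,t)$-plane. Hence $Z$ is covered there by a bounded number of unit discs. Consequently there is $\varrho_0\in[\ell/4,\ell/2]$ with
\begin{equation}\label{gap}
|\varrho(x)-\varrho_0|\ge c\ell\quad\text{for all }x\in Z .
\end{equation}

\begin{Lemma}\label{Ag}
For every $c_0\in(0,1)$, the $H^1$ and $L^\infty$ norms of $w$ on $\{\dist(\cdot,Z)\ge c_0\ell\}$ are negligible.
\end{Lemma}
\begin{proof}
Let $\phi:=\sqrt\gamma\,\min\{\dist(\cdot,Z),\ell\}$. Testing the equation with $e^{2\phi}w$, we get
\[
\nu\|e^\phi w\|^2\le\mathcal Q(e^\phi w)=\int e^{2\phi}\big(|\nabla\phi|^2w^2+w\tilde f\big)\le2\gamma\|e^\phi w\|^2+\int_Zw\tilde f .
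\]
The last integral is at most $\mathcal Q(w)\le C$. So $\|e^\phi w\|\le C$, which gives the $H^1$ bound.

Passing to Lebesgue measure costs only a power of $R$. Since $|\Delta w|\le Cw$ outside $Z$, the local maximum estimate (see \cite[Theorems 8.17 and 8.25]{GT}) gives the $L^\infty$ bound.
\end{proof}

\begin{Lemma}\label{loc}
For large $R$ we have $Z\subset\{\varrho<\varrho_0\}$.
\end{Lemma}
\begin{proof}
Suppose not. Let $\xi$ be a $1$-Lipschitz function of $\varrho$ with $0\le\xi\le1$, equal to $1$ on $[\varrho_0,2\ell]$ and to $0$ outside $[\varrho_0-1,2\ell+1]$. Put $W:=\xi w$.

By \eqref{gap} and Lemma~\ref{Ag}, $w$ is negligible on $\{0<\xi<1\}$. Since $J'(w)(\xi^2w)=0$, it follows that $J'(W)W$ is negligible. The monotonicity of $\tilde f/s$ gives, for every $\tau>0$,
\[
J(\tau W)\le\frac{\tau^2}2J'(W)W+\int\Big(\frac12W\tilde f(x,W)-\tilde F(x,W)\Big).
\]
It also shows that $\frac12s\tilde f-\tilde F$ is nondecreasing in $s$. Since $W\le w$, the last integral is therefore at most $J(w)$.

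Regard $W$ as an element of $H^1(\R^2)$. Its norm is bounded. Since $Z$ meets $\{\varrho>\varrho_0\}$, \eqref{Lip} gives $\int_{\R^2}W^{p+1}\ge c$. So the maximum of $\tau\mapsto I(\tau W)$ is attained at some $\tau\le C$.

By \eqref{neg}, on the support of $W$ we have $g(x,s)\le s^p+\epsilon(s+s^p)$ with $\epsilon$ negligible. Since $\tilde f\le f$, we obtain for this $\tau$
\[
J(\tau W)\ge I(\tau W)-C\ell/R\ge m-C\ell/R .
\]
Hence $J(w)\ge m-C\ell/R$. This contradicts Lemma~\ref{MP}, because $\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T3}}]
By Lemmas~\ref{Ag} and \ref{loc}, $w$ is negligible outside $\Lambda$. In particular $w\le a$ there, so $\tilde f(x,w)=f(x,w)$ everywhere and $w$ solves \eqref{W}. Since $w\in H^1_0\cap L^\infty$, elliptic regularity shows that $w\in C^2(\overline{\HS})\cap C_0$. Thus $u^\kappa+w$ is a solution to problem~\eqref{P}.

We have obtained such a solution for every large $j$. The function $w$ exceeds $a$ somewhere in the set $\Lambda$ attached to $R_j$, and is at most $a$ outside this set. These sets are pairwise disjoint for large $j$, so the solutions are distinct. By \eqref{Lip}, the square of the usual $H^1(\HS)$ norm of $w$ is at least $cR_j^{N-2}$, which tends to infinity.
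\end{proof}

\appendix
\section{On the definition of solutions}\label{AppA}
Assume \eqref{H}, and let $q>\max\{p,\,N(p-1)/2,\,(N-1)/\delta\}$. Then $\mu\in L^q(\R^{N-1})$ and
\[
\|P[\mu](\cdot,t)\|_{L^q}\le e^{-t}\|\mu\|_{L^q}.
\]
So $P[\mu]\in L^q(\HS)$, and the hypotheses of \cite[Theorem 1.1]{K} hold with this $q$ and $\alpha=0$. A solution in the sense of \cite{K} is then a positive function $u\in L^q(\HS)$ with $u=\kappa P[\mu]+G[u^p]$.

A solution in our sense belongs to $L^q$ by Lemma~\ref{decay}~(i). It satisfies the integral equation because bounded solutions of the linear Dirichlet problem are unique.

Conversely, let $u\in L^q$ satisfy the integral equation. Then $u\le\kappa P[\mu]+E*u^p$, with $u$ extended by zero. Here $P[\mu]\in L^q\cap L^\infty$, and $E\in L^s$ for $1\le s<N/(N-2)$. Since $(p-1)/q<2/N$, each application of Young's inequality lowers the reciprocal of the integrability exponent of $u$ by a fixed amount. After finitely many steps, $u\in L^\infty$. By elliptic regularity, $u\in C^2(\overline{\HS})$ with bounded gradient. As $u\in L^q$, it tends to zero at infinity.

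\section{Proof of Proposition~\ref{eps}}\label{AppB}
We adapt the argument of Pacard \cite{P} to equation \eqref{W} and to the boundary. Constants depend only on $N$, $p$ and $K$.

Fix $y\in\overline{\HS}\cap B(x_0,r/2)$, and write $B_t:=B(y,t)$ and $H(x,s):=\cG(x,s)-s^2/2$. For $0<t\le r/2$ set
\begin{gather*}
S(t):=\int_{\partial B_t}w^2,\qquad D(t):=t^\sigma\int_{B_t}w^{p+1},\\
\mathcal M(t):=t^\sigma\int_{B_t}\Big(\frac12|\nabla w|^2-H\Big)+\frac\beta2t^{\sigma-1}S(t).
\end{gather*}
Choose $r_1\in[r/4,r/2]$ with $S(r_1)\le(4/r)\int_{B(x_0,r)}w^2$. Since $-H\le w^2/2$, we have $\mathcal M(r_1)\le C\Theta$. Let $D^*:=\sup_{t\le r_1}D(t)$. This is finite, because $w$ is locally bounded and $\sigma+N>0$.

By \eqref{alg}, we have
\[
\beta sH_s-(2\beta+2)H=s^2-\beta u_0f .
\]
Hence \eqref{N} and \eqref{Po} give, for almost every $t$,
\[
\mathcal M'(t)\ge t^{\sigma-2}\int_{\partial B_t}(tw_r+\beta w)^2+t^{\sigma-1}\int_{B_t}\Big(w^2-f\,\big(\beta u_0+(x-y)\cdot\nabla u_0\big)\Big).
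\]
Here $f\le C(1+w^p)$, and H\"older's inequality gives $t^\sigma\int_{B_t}w^p\le Ct^\beta D(t)^{p/(p+1)}$. Thus $\mathcal M'(t)\ge-Ct^{\beta-1}(1+D^*)$, and so
\begin{equation}\label{Mup}
\mathcal M(t)\le C\Theta+Cr^\beta(1+D^*)\quad\text{for }0<t\le r_1 .
\end{equation}

On the other hand, \eqref{N} gives
\[
\mathcal M(t)=\frac{(t^\sigma S)'}{p+3}+t^\sigma\int_{B_t}\Big(\frac{p-1}{2(p+3)}|\nabla w|^2+\frac{2}{p+3}wH_s-H\Big).
\]
By \eqref{alg} and $2/(p+3)>1/(p+1)$, the integrand is at least $cw^{p+1}-C$. Also $t^\sigma S(t)\to0$ as $t\to0$. Integrate over $(0,2t)$, where $2t\le r_1$, and use $D(\tau)\ge2^\sigma D(t)$ for $t\le\tau\le2t$. Together with \eqref{Mup}, this yields
\[
D(t)\le C\Theta+Cr^\beta(1+D^*).
\]
For $r_1/2\le t\le r_1$ we have $D(t)\le C\Theta$ directly. So, if $r_0$ is small,
\begin{equation}\label{Mor}
D^*\le C(\Theta+r^\beta)\le C(\varepsilon_0+r_0^\beta).
\end{equation}

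Now let $y$ maximize $(r/4-|x-x_0|)^\beta w(x)$ over the closure of $B^+(x_0,r/4)$. We may assume that the maximum is positive. Put $d:=r/4-|y-x_0|$ and $\rho:=w(y)^{-1/\beta}$.

Suppose that $\rho\le d/2$. Then $W(\xi):=\rho^\beta w(y+\rho\xi)$ satisfies $W(0)=1$ and $0\le W\le2^\beta$ for $|\xi|\le1$. In the part of the unit ball lying in the rescaled half space we have $|\Delta W|\le C$, and $W$ vanishes on the flat boundary. By the gradient estimate, $W\ge1/2$ on a ball of fixed radius. Hence
\[
D(\rho)=\int_{|\xi|<1}W^{p+1}\ge c .
\]
Since $\rho\le r/8\le r_1$, this contradicts \eqref{Mor} if $\varepsilon_0$ and $r_0$ are small. So $\rho>d/2$, that is, $d^\beta w(y)<2^\beta$. This proves (i).

For (ii), take $\varepsilon(a)$ so small that (i) applies with $r=r_0$. Then $w$ and $\nabla w$ are bounded by a constant in $B^+(x_0,r_0/16)$. So $w(x_0)>a$ implies $\int_{B^+(x_0,1)}w^2\ge c(a)>0$. Taking $\varepsilon(a)<c(a)$ completes the proof.\qed

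\end{document}
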